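\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Sign Representing Parity with Polynomials\\ of Unrestricted Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many monomials a real polynomial of arbitrary degree needs in order to have sign $(-1)^{a_1+\cdots+a_n}$ at every point of a grid $A^n$. For $A=\{0,\ldots,m-1\}$, Basu, Bhatnagar, Gopalan and Lipton proved a lower bound of $n(m-2)+1$ and an upper bound of $m^n$. We show that for every fixed $m$ the answer is $2^n$ up to a polynomial factor: it is at least $2^{n-1}(n(m-2)+2)$ and at most $O_m(2^n n^{\pi(m-1)})$, where $\pi$ counts primes. The lower bound is the exact value for $m\le 3$, and we prove that for $m\ge4$ it is not tight even up to a constant factor.

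For $A=\{1,\ldots,m\}$, where the known lower bound was $n(m-1)+1$, we show that the answer is linear in $n$ for $m=2$, superlinear but at most quadratic for $m=3$, and between $2^{n/2}$ and $3^{n/2}n^{O_m(1)}$ for all $m\ge4$.
\end{abstract}

\section{Introduction}

Throughout, $A$ is a finite set of non-negative integers. We write $[m]=\{1,\ldots,m\}$, and $|a|=a_1+\cdots+a_n$ for $a\in A^n$.

\begin{definition}
A polynomial $P\in\R[X_1,\ldots,X_n]$ sign represents parity over $A^n$ if $(-1)^{|a|}P(a)>0$ for all $a\in A^n$. The sparsity of $P$ is its number of monomials. We let $s(A,n)$ denote the least sparsity of such a polynomial, with no restriction on the degree.
\end{definition}

Minsky and Papert \cite{MP} showed that $s(\{0,1\},n)=2^n$. Basu, Bhatnagar, Gopalan and Lipton \cite{BBGL} took up other sets $A$. They proved that over $\{0,\ldots,m-1\}^n$ the minimum sparsity is $m^n$ if each variable has degree at most $m-1$. They also found that large degree can help, since $s(\{1,2\},n)=n+1$. For unrestricted degree their bounds are
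$$n(m-2)+1\le s(\{0,\ldots,m-1\},n)\le m^n,\qquad n(m-1)+1\le s([m],n)\le m^n .$$
In the first case, restricting to $\{0,1\}^n$ also gives the lower bound $2^n$. They left open the problem of closing the gap for sets with more than two elements.

\subsection{Our Results}

Our main result closes the gap over $\{0,\ldots,m-1\}^n$ up to a polynomial factor. The base of the exponential does not depend on $m$.

\begin{theorem}\label{main0}
For all $m\ge2$ and $n\ge1$,
$$2^{n-1}\bigl(n(m-2)+2\bigr)\ \le\ s(\{0,\ldots,m-1\},n)\ \le\ 2^n(1+n\log_2m)^{\pi(m-1)}.$$
Moreover:
\begin{enumerate}
\item The lower bound is exact for $m\le3$. In particular $s(\{0,1,2\},n)=2^{n-1}(n+2)$.
\item For fixed $m\ge4$, $s(\{0,\ldots,m-1\},n)/(n2^n)\to\infty$ as $n\to\infty$.
\item $s(\{0,\ldots,m-1\},n)=2^{n+o(n)}$ whenever $m=o(n\log n)$.
\end{enumerate}
\end{theorem}

This combines Theorems \ref{lower0}, \ref{upper0} and \ref{super}. It follows that $s(A,n)=2^nn^{O_A(1)}$ for every set $A$ that contains $0$ and an odd number. Without $0$, the behavior changes from polynomial to exponential at $m=4$.

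\begin{theorem}\label{main1}
We have $s([3],n)\le\binom{n+2}{2}$ and $s([3],n)/n\to\infty$. For all $m\ge4$,
$$2^{n/2}\ \le\ s([m],n)\ \le\ 3^{\lceil n/2\rceil}(1+n\log_2m)^{2\pi(m)} .$$
\end{theorem}

This combines Theorems \ref{lower1}, \ref{upper1} and \ref{super}. We also prove a degree--sparsity tradeoff that contains the $m^n$ bound of \cite{BBGL} as its first case (Theorem \ref{tradeoff}). For fixed $n$, we lower the upper bound from $m^n$ to $O_n(m^{(n+1)/2})$ (Theorem \ref{largem}).

For $m\ge4$ we determine neither the exponent of the polynomial factor in Theorem \ref{main0} nor the base of the exponential in Theorem \ref{main1}. We return to these questions at the end of Section \ref{beyond}.

\subsection{Our Techniques}

The upper bounds use the multiplicative structure of the grid. The function $a\bmod2$ is multiplicative, so parity is a combination of $2^n$ functions, each depending on the value of a single monomial. For fixed $m$ such a monomial takes polynomially many values, and we can interpolate.

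For the lower bounds we use Descartes' rule in dual form. It supplies linear functionals that annihilate prescribed powers of one variable and preserve the property of sign representing parity. A product of such functionals cannot annihilate every monomial, and this forces many monomials on each of the $2^n$ subsets of variables.

One-variable functionals remove a bounded number of exponents per variable. To go further, we build functionals on blocks of variables that remove arbitrarily many monomials per variable. This uses Ramsey's theorem, the integrality of the exponents, and the irrationality of $\log_23$.

\subsection{Related Work}

The closest work is \cite{BBGL}. The use of Descartes' rule for this problem comes from there, as does the idea of working with polynomials in the product of the variables. Dual witnesses are a standard tool for sign representations; see for instance \cite{ABFR}.

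Hansen and Podolskii \cite{HP} studied sparsity over two-element sets such as $\{1,2\}$, and proved exponential lower bounds for other functions by bounding sign rank. Our bound $2^{n/2}$ applies this idea and Forster's theorem \cite{Forster} to a Hadamard matrix contained in parity over $\{1,2,4\}^n$. The bound $3^{n/2}$ is an analogue of the known construction of Hadamard matrices of order $4^k$ and sign rank at most $3^k$; see \cite{AMY}. Bihan \cite{Bihan} recently gave a multivariate rule of signs. It counts solutions of square systems, and we do not use it.

\section{Preliminaries}

We write $X^d=\prod_iX_i^{d_i}$, with the convention $0^0=1$. The \emph{type} of this monomial is the set $\{i:d_i>0\}$. Let $\kappa(A)$ be the number of changes of parity when $A$ is listed in increasing order. The quantity $s(A,n)$ is non-decreasing in $A$, and also in $n$, because a variable can be replaced by a constant. We set $s(A,0)=1$.

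We use the following two results.

\begin{theorem}[Descartes' Rule of Signs]
A non-zero real univariate polynomial with $k$ monomials has at most $k-1$ positive roots.
\end{theorem}

\begin{theorem}[Forster \cite{Forster}]\label{forster}
Let $H$ be an $N\times N$ matrix with entries $\pm1$ and spectral norm $\|H\|$. If a real matrix $B$ satisfies $H_{pq}B_{pq}>0$ for all $p,q$, then $B$ has rank at least $N/\|H\|$.
\end{theorem}

\begin{definition}
An alternating functional on $A^b$ is a linear map
$$F(g)=\sum_{a\in A^b}(-1)^{|a|}\mu(a)g(a),$$
where $\mu\ge0$ is not identically zero. We say that $F$ kills $g$ if $F(g)=0$.
\end{definition}

Tensor products and positive combinations of alternating functionals are alternating. Suppose $P$ sign represents parity over $A^n$, and apply $F$ to $b$ of its variables. The resulting polynomial $Q$ satisfies
$$(-1)^{|y|}Q(y)=\sum_a\mu(a)(-1)^{|a|+|y|}P(a,y)>0 .$$
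So $Q$ sign represents parity over $A^{n-b}$, and is a positive constant if $b=n$. Each monomial of $P$ contributes a multiple of a single monomial to $Q$.

\begin{lemma}\label{kill}
Let $E$ be a non-empty set of at most $\kappa(A)$ non-negative integers. Some alternating functional on $A$ kills $X^e$ for all $e\in E$.
\end{lemma}
\begin{proof}
We need $0$ to lie in the convex hull of the vectors $v_a=(-1)^a(a^e)_{e\in E}$, $a\in A$. If it does not, there is a vector $c$ with $\langle c,v_a\rangle>0$ for all $a$. Then $\sum_{e\in E}c_eX^e$ sign represents parity over $A$, so it has at least $\kappa(A)$ positive roots. It has at most $\kappa(A)$ monomials, contrary to Descartes' rule.
\end{proof}

Let $N(m,n)$ be the number of distinct products of $n$ integers from $[m]$, with $N(m,0)=1$. It is non-decreasing in $n$.

\begin{lemma}\label{products}
We have $N(m,n)\le(1+n\log_2m)^{\pi(m)}$. If $m=o(n\log n)$, then $N(m,n)=2^{o(n)}$.
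\end{lemma}
\begin{proof}
Each product is at most $m^n$ and has only prime factors $p\le m$. This gives the first bound.

For the second we use Rankin's trick. Let $m\ge2$, fix $\epsilon>0$ and put $\sigma=\epsilon/\ln m$. Summing $(m^n/y)^\sigma\ge1$ over the products $y$ gives
$$N(m,n)\le e^{\epsilon n}\prod_{p\le m}(1-p^{-\sigma})^{-1}\le e^{\epsilon n}\prod_{p\le m}\Bigl(1+\frac{\ln m}{\epsilon\ln p}\Bigr).$$
Each factor with $p>\sqrt m$ is at most $1+2/\epsilon$, and each of the others is at most $1+2\epsilon^{-1}\ln m$. Since $\pi(m)=O(m/\ln m)$, we get $\ln N(m,n)\le\epsilon n+O_\epsilon(m/\ln m)=\epsilon n+o(n)$.
\end{proof}

\section{Lower Bounds}

We begin with sets that contain $0$. Here the monomials of each type can be examined separately.

\begin{lemma}\label{escape}
Let $0\in A$ and $\kappa=\kappa(A)\ge1$, and let $P$ sign represent parity over $A^n$. Let $S\subseteq[n]$, and for $i\in S$ let $E_i$ be a set of at most $\kappa-1$ positive integers. Then $P$ has a monomial $X^d$ of type $S$ with $d_i\notin E_i$ for all $i\in S$.
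\end{lemma}
\begin{proof}
For $i\notin S$, set $X_i=0$. This is an alternating functional that kills all positive powers of $X_i$. For $i\in S$, apply the functional given by Lemma \ref{kill} for $E_i\cup\{0\}$. The result is a positive constant, so some monomial of $P$ is not killed. Such a monomial has the required form.
\end{proof}

\begin{theorem}\label{lower0}
Let $0\in A$ and $\kappa=\kappa(A)\ge1$. A polynomial that sign represents parity over $A^n$ has at least $|S|(\kappa-1)+1$ monomials of each type $S\subseteq[n]$. Hence
$$s(A,n)\ge2^{n-1}\bigl(n(\kappa-1)+2\bigr).$$
\end{theorem}
\begin{proof}
Suppose there are at most $|S|(\kappa-1)$ monomials of type $S$. Divide them into groups indexed by $i\in S$, each of size at most $\kappa-1$. Let $E_i$ be the set of exponents of $X_i$ in group $i$. This choice contradicts Lemma \ref{escape}. Summing over $S$ gives the bound on $s(A,n)$.
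\end{proof}

For $A=\{0,\ldots,m-1\}$ we have $\kappa=m-1$, and this is the lower bound of Theorem \ref{main0}. When the degree is bounded, it is better to choose the sets $E_i$ at random.

\begin{theorem}\label{tradeoff}
Let $D\ge m-1\ge1$. If $P$ sign represents parity over $\{0,\ldots,m-1\}^n$ and has degree at most $D$ in each variable, then its sparsity is at least
$$\Bigl(2+\frac{m-2}{D-m+2}\Bigr)^n .$$
\end{theorem}
\begin{proof}
Fix $S$, and let the $E_i$ be independent uniformly random $(m-2)$-subsets of $[D]$. A given monomial of type $S$ avoids all of them with probability $q^{-|S|}$, where $q=D/(D-m+2)$. By Lemma \ref{escape} some monomial of type $S$ always does, so there are at least $q^{|S|}$ monomials of this type. Summing over $S$ gives $(1+q)^n$.
\end{proof}

At $D=m-1$ this is the $m^n$ bound of \cite{BBGL}. It also shows that for $m\ge3$, sparsity $2^{n+o(n)}$ requires unbounded degree.

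\subsection{Sets without Zero}

Over a set of positive integers, types carry no information, since we can multiply by $X_1\cdots X_n$. An exponential bound comes instead from multiplicative relations in $A$.

\begin{theorem}\label{lower1}
Suppose $A$ contains positive integers $a_{00},a_{01},a_{10},a_{11}$, not necessarily distinct, whose sum is odd and which satisfy $a_{00}a_{11}=a_{01}a_{10}$. Then $s(A,n)\ge2^{n/2}$. In particular $s([m],n)\ge2^{n/2}$ for all $m\ge4$.
\end{theorem}
\begin{proof}
The matrix $(a_{pq})$ has rank one, so $a_{pq}=u_pv_q$ for some reals $u_0,u_1,v_0,v_1$. The $2\times2$ matrix $H_1=((-1)^{a_{pq}})$ has an odd number of negative entries, so its rows are orthogonal. Hence $H=H_1^{\otimes n}$ has norm $2^{n/2}$.

Let $P$ sign represent parity over $A^n$. For $p,q\in\{0,1\}^n$ put
$$B_{pq}=P(u_{p_1}v_{q_1},\ldots,u_{p_n}v_{q_n}).$$
Then $B$ has the sign pattern of $H$, and each monomial of $P$ contributes a matrix of rank one to $B$. By Theorem \ref{forster}, $P$ has at least $2^n/2^{n/2}$ monomials. For the last statement use $1\cdot4=2\cdot2$.
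\end{proof}

\section{Upper Bounds}

We use Lagrange interpolation in the following form. Given $N$ distinct non-zero reals, there is a polynomial $c_1Y+\cdots+c_NY^N$ that takes any prescribed values on them. It vanishes at $0$.

\begin{theorem}\label{upper0}
There is a polynomial that equals $(-1)^{|a|}$ at every $a\in\{0,\ldots,m-1\}^n$, has degree at most $N(m-1,n)$ in each variable, and has sparsity at most
$$\sum_{t=0}^n\binom nt N(m-1,t)\ \le\ 2^nN(m-1,n).$$
\end{theorem}
\begin{proof}
Let $\chi(a)=a\bmod2$. Then $\chi(aa')=\chi(a)\chi(a')$ and $(-1)^a=1-2\chi(a)$. Therefore
$$(-1)^{|a|}=\prod_{i=1}^n\bigl(1-2\chi(a_i)\bigr)=\sum_{S\subseteq[n]}(-2)^{|S|}\,\chi\Bigl(\prod_{i\in S}a_i\Bigr).$$
For $|S|=t\ge1$, the product $\prod_{i\in S}a_i$ takes $N(m-1,t)$ non-zero values. Let $q_t$ be the interpolating polynomial that agrees with $\chi$ on them. It also agrees with $\chi$ at $0$. So we may take
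$$P=1+\sum_{S\ne\emptyset}(-2)^{|S|}\,q_{|S|}\Bigl(\prod_{i\in S}X_i\Bigr).$$
\end{proof}

With Lemma \ref{products}, this gives the upper bound and part 3 of Theorem \ref{main0}. Since $N(1,t)=1$ and $N(2,t)=t+1$, it matches Theorem \ref{lower0} for $m\le3$, which is part 1.

Multiplying these polynomials over disjoint blocks of $b$ variables gives degree at most $N(m-1,b)$ in each variable and sparsity at most $(2^bN(m-1,b))^{\lceil n/b\rceil}$. Thus for fixed $m$, the best base achievable with degree $D$ tends to $2$ as $D\to\infty$, as does the base in Theorem \ref{tradeoff}.

When $0$ is absent we can use negative exponents, and the base drops below $2$.

\begin{theorem}\label{upper1}
We have $s([3],n)\le\binom{n+2}2$, and $s([m],n)\le3^{\lceil n/2\rceil}N(m,n)^2$ for all $m\ge2$.
\end{theorem}
\begin{proof}
For $a\in[3]^n$, the product $\prod_ia_i=2^u3^v$ determines $|a|\equiv n-u\pmod2$. It takes $\binom{n+2}2$ values, so the first bound follows by interpolation.

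For the second, let $\nu(y)$ be the exponent of $2$ in a positive rational $y$, and let $K=\lfloor\log_2m\rfloor$. For $x,y\in[m]$ define
$$R(x,y)=3-3^{\nu(x)-K\nu(y)}-3^{\nu(y)-K\nu(x)} .$$
If $x$ and $y$ are both odd or both even, then both exponents are at most $0$, so $R\ge1$. If exactly one is even, then one exponent is at least $1$, so $R<0$. Hence $R(x,y)$ has sign $(-1)^{x+y}$.

Let $h=\lceil n/2\rceil$. It suffices to treat $2h$ variables. The product $\prod_{j=1}^hR(a_{2j-1},a_{2j})$ has sign $(-1)^{|a|}$ and expands into $3^h$ terms. Each term is a constant times $3^{\nu(M(a))}$, where $M=U/V^K$ and each of $U,V$ is a product of at most $h$ variables. On the grid, $M$ takes at most $N(m,n)^2$ values. So the term agrees there with a polynomial in $M$ that has at most $N(m,n)^2$ monomials. Add these polynomials, and multiply by a power of $\prod_iX_i$ to clear denominators.
\end{proof}

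The remaining constructions cut the grid into pieces. For a box $B=B_1\times\cdots\times B_n$ of non-negative integers, let $s(B)$ be the least sparsity of a sign representation of parity over $B$.

\begin{lemma}\label{glue}
If $A$ is partitioned into sets $I_1,\ldots,I_q$, each lying to the left of the next, then
$$s(A,n)\le\sum_{j\in[q]^n}s(I_{j_1}\times\cdots\times I_{j_n}).$$
In particular, if $0\notin A'$ then $s(A'\cup\{0\},n)\le\sum_t\binom nt s(A',t)$.
\end{lemma}
\begin{proof}
Cut a box by a hyperplane $X_i=\theta$, where $\theta>0$ is not an integer. Let $P'$ and $P''$ sign represent parity over the lower and upper parts. For large $r$, the polynomial $P'+(X_i/\theta)^rP''$ sign represents parity over the whole box. So $s$ is subadditive under cuts, and we cut repeatedly.
\end{proof}

\begin{lemma}\label{levels}
Let $M$ be a monomial and let $\tau:B\to\{0,\ldots,T\}$. Suppose $|a|-\tau(a)$ has constant parity on $B$, and $M(a)<M(a')$ whenever $\tau(a)<\tau(a')$. Then $s(B)\le T+1$.
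\end{lemma}
\begin{proof}
For each two consecutive attained values of $\tau$ of different parity, choose a number $\theta$ that separates the corresponding values of $M$. Take $\pm\prod_\theta(M-\theta)$, which has at most $T$ factors.
\end{proof}

\begin{theorem}\label{largem}
For all $m,n\ge1$, $s(\{0,\ldots,m\},n)\le(2\sqrt{mn}+1)^{n+1}$.
\end{theorem}
\begin{proof}
Let $J=2\sqrt{mn}$. Partition $\{0,\ldots,m\}$ into at most $J+1$ intervals according to the value $j=\lfloor2\sqrt{nx}\rfloor$. One interval is $\{0\}$. Any other has $j\ge2$ and equals $\{c,\ldots,c+\ell\}$ with $c\ge j^2/(4n)$ and $\ell<(2j+1)/(4n)$. Hence
$$\frac{\ell^2}{2c}<\frac{(2j+1)^2}{8nj^2}<\frac1n .$$

Consider a box formed from these intervals, ignoring the variables fixed to $0$. Write its points as $a_i=c_i+t_i$ with $0\le t_i\le\ell_i$. Let $\tau=\sum_it_i$ and $M=\prod_iX_i^{c_i}$. Since $z-z^2/2\le\ln(1+z)\le z$ for $z\ge0$,
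$$\tau-1<\sum_ic_i\ln(1+t_i/c_i)=\ln\frac{M(a)}{M(c)}\le\tau .$$
So Lemma \ref{levels} applies with $T=\sum_i\ell_i\le(2J+1)/4\le J$. There are at most $(J+1)^n$ boxes, and Lemma \ref{glue} finishes the proof.
\end{proof}

The same lemmas show that Theorem \ref{lower0} is the best possible bound in terms of $\kappa$ and $n$.

\begin{proposition}\label{sharp}
For all $\kappa,n\ge1$ there is a set $A$ with $0\in A$, $\kappa(A)=\kappa$ and $s(A,n)=2^{n-1}(n(\kappa-1)+2)$.
\end{proposition}
\begin{proof}
For $0\le j<\kappa$ let $a_j=2^{j+1}n+\epsilon_j$, where $\epsilon_j\in\{0,1\}$ and $\epsilon_j\equiv j+1\pmod2$. Let $A'=\{a_0,\ldots,a_{\kappa-1}\}$ and $A=A'\cup\{0\}$, so that $\kappa(A)=\kappa$.

Let $t\le n$ and $\tau=j_1+\cdots+j_t$. Since $(1+\frac1{2n})^n<2$,
$$(2n)^t2^\tau\le a_{j_1}\cdots a_{j_t}<(2n)^t2^{\tau+1}.$$
Also $a_{j_1}+\cdots+a_{j_t}\equiv\tau+t\pmod2$. Lemma \ref{levels} gives $s(A',t)\le t(\kappa-1)+1$. Now apply Lemma \ref{glue} and Theorem \ref{lower0}.
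\end{proof}

\section{Lower Bounds beyond Descartes' Rule}\label{beyond}

By Proposition \ref{sharp}, any improvement of Theorem \ref{lower0} has to use more about $A$ than its changes of parity. We now obtain one from the multiplicative independence of $2$ and $3$.

\begin{theorem}\label{super}
As $n\to\infty$, both $s(\{0,1,2,3\},n)/(n2^n)$ and $s([3],n)/n$ tend to infinity.
\end{theorem}

Fix an integer $\rho\ge1$. We aim to kill $\rho b$ monomials using $b$ variables. All constants in this section depend only on $\rho$.

Given $\eta>0$, we define three \emph{shapes} for a sequence $g$ of positive reals. It is \emph{flat} if $\max_ig_i\le(1+\eta)\min_ig_i$. It is \emph{rising} if $g_{i+1}\ge10g_i$ for all $i$, and \emph{falling} if $g_i\ge10g_{i+1}$ for all $i$. Each shape is inherited by subsequences. For $x\in[3]^b$ we write $\ln x=(\ln x_1,\ldots,\ln x_b)$.

\begin{lemma}\label{chain}
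There are an integer $b\ge1$ and reals $\eta,\gamma>0$ such that the following holds with $L=\rho b$. For each of the three shapes there are points $x^0,\ldots,x^L\in[3]^b$ such that $|x^0|,\ldots,|x^L|$ alternate in parity, and every $g\in\R_{>0}^b$ of that shape satisfies
$$\langle g,\ \ln x^j-\ln x^{j-1}\rangle\ge\gamma\min_ig_i\qquad(1\le j\le L).$$
\end{lemma}
\begin{proof}
We start with the flat shape. The number $\lambda=\log_23$ is irrational. So there is $V\ge1$ such that the points $v\lambda$, $0\le v\le V$, meet every open arc of length $1/(8\rho)$ in $\R/2\Z$. Put $b=4V$. Since $L+1\le8\rho V$, the intervals
$$I_j=\Bigl(2V+\frac j{8\rho},\ 2V+\frac{j+1}{8\rho}\Bigr),\qquad0\le j\le L,$$
lie in $(2V,3V)$. For each $j$ there are integers $u\equiv j\pmod2$ and $0\le v\le V$ with $u+v\lambda\in I_j$. As $0\le v\lambda<2V$, we have $0<u<3V$, and so $u+v<b$.

Let $x^j$ have $u$ coordinates equal to $2$, $v$ coordinates equal to $3$, and the rest equal to $1$. Then $|x^j|\equiv b-u\equiv j\pmod2$. The sums $\sum_i\ln x^j_i=(u+v\lambda)\ln2$ increase strictly with $j$. Let $\gamma_0>0$ be the smallest increment, and put $\eta=\gamma_0/(2b\ln3)$. For flat $g$, the inner product in the statement is at least
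$$(\gamma_0-\eta b\ln3)\min_ig_i=\tfrac12\gamma_0\min_ig_i .$$

For the falling shape, take the first $L+1$ points of $[3]^b$ in lexicographic order. There are enough points, because those constructed above are distinct. Each step raises some coordinate $i$ by $1$ and changes all later coordinates from $3$ to $1$. So the parity changes, and the inner product is at least
$$g_i\bigl(\ln\tfrac32-\tfrac19\ln3\bigr)\ge g_i/4 .$$
For the rising shape, reverse the order of the coordinates. Finally let $\gamma=\min(\gamma_0/2,1/4)$.
\end{proof}

Fix these constants, and an integer $\Lambda$ with $e^{\gamma\Lambda}>3^{bL}L!$. Call a list $d^1,\ldots,d^L\in\Z_{>0}^b$ \emph{regular} if the differences $d^{l+1}-d^l$ have all their entries at least $\Lambda$ and all have the same shape.

\begin{lemma}\label{blockkill}
Let $d^1,\ldots,d^L$ be regular. There is an alternating functional on $\{0,1,2,3\}^b$ that kills $X^{d^1},\ldots,X^{d^L}$, and also kills every monomial that omits one of the $b$ variables.
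\end{lemma}
\begin{proof}
For $a\in[3]$ let $\nabla_a(g)=g(a)-g(a-1)$. The functional $(-1)^a\nabla_a$ is alternating and kills constants. For $x\in[3]^b$, let $\nabla_x$ be the tensor product of the $\nabla_{x_i}$. Since $a^e/3\le a^e-(a-1)^e\le a^e$ for $e\ge1$, every $d\in\Z_{>0}^b$ satisfies
$$3^{-b}x^d\le\nabla_x(X^d)\le x^d .$$

Let $x^0,\ldots,x^L$ be the points of Lemma \ref{chain} for the common shape. Define the $(L+1)\times L$ matrices
$$G_{jl}=\nabla_{x^j}(X^{d^l}),\qquad w_{jl}=\langle d^l,\ln x^j\rangle .$$
Thus $3^{-b}e^{w_{jl}}\le G_{jl}\le e^{w_{jl}}$. For $j<j'$ and $l<l'$, summing Lemma \ref{chain} over consecutive differences gives
\begin{equation}\label{monge}
w_{jl}+w_{j'l'}-w_{jl'}-w_{j'l}=\langle d^{l'}-d^l,\ \ln x^{j'}-\ln x^j\rangle\ge\gamma\Lambda .
\end{equation}

Let $\mu_j$ be the determinant of $G$ with row $j$ deleted, and let $W$ be the trace of $w$ with the same row deleted. The diagonal term of $\mu_j$ is at least $3^{-bL}e^W$. Any other permutation can be sorted by swapping inverted pairs, and by (\ref{monge}) each swap raises the corresponding sum of entries of $w$ by at least $\gamma\Lambda$. So each other term has absolute value at most $e^{W-\gamma\Lambda}$. The choice of $\Lambda$ now gives $\mu_j>0$.

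Appending column $l$ to $G$ produces a singular square matrix. Expanding along that column gives $\sum_j(-1)^j\mu_jG_{jl}=0$. Since the parities of the $|x^j|$ alternate, the functional
$$F=\sum_{j=0}^L\mu_j(-1)^{|x^j|}\nabla_{x^j}$$
kills every $X^{d^l}$. It is alternating, and each $\nabla_{x^j}$ kills the monomials that omit a variable.
\end{proof}

\begin{lemma}\label{ramsey}
There are constants $T$ and $n_0\ge\max(T,b)$ with the following property. Let $n\ge n_0$, and take $T$ vectors in $\Z_{>0}^n$ such that in each coordinate no value occurs more than $\rho$ times. Then some $L$ of the vectors, restricted to some $b$ coordinates, form a regular list.
\end{lemma}
\begin{proof}
We first note that, for each $q$, every long enough sequence of positive reals has a subsequence of length $q$ with one of the three shapes. Indeed, pass to a long monotone subsequence. If some $q$ consecutive terms are flat, we are done. Otherwise terms $q$ places apart differ by a factor of more than $1+\eta$. Choose an integer $C$ with $(1+\eta)^C\ge10$. Taking every $Cq$-th term then gives a rising or falling sequence.

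By Ramsey's theorem there is $R$ such that every $3$-coloring of the pairs from $[R]$ has a monochromatic set of size $L$. Put $T=\rho\Lambda R$. Each coordinate sorts the $T$ vectors in non-decreasing order, with ties broken arbitrarily. At least $n/T!$ coordinates give the same order. Keep only those coordinates, and keep the $R$ vectors in positions $\rho\Lambda,2\rho\Lambda,\ldots,R\rho\Lambda$ of that order.

In a kept coordinate, any $\rho\Lambda+1$ of the original vectors take at least $\Lambda+1$ distinct integer values. Hence the difference between a kept vector and an earlier one has all entries at least $\Lambda$.

Apply the first paragraph to each of these $\binom R2$ differences in turn, discarding coordinates each time. If $n_0$ is large enough, we are left with $b$ coordinates on which every difference has one of the three shapes. Color each pair by such a shape, and take a monochromatic set of size $L$.
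\end{proof}

\noindent{\bf Proof of Theorem \ref{super}: }
Let $A=\{0,1,2,3\}$. Call a monomial \emph{full} if it contains every variable. Let $f(n)$ be the least number of full monomials in a sign representation of parity over $A^n$. We show by induction that
\begin{equation}\label{full}
f(n)\ge\rho(n-n_0).
\end{equation}
This is trivial for $n\le n_0$. Let $n>n_0$, and let $P$ be a sign representation with $f(n)$ full monomials. By Theorem \ref{lower0}, $f(n)\ge2n+1\ge T$.

Suppose first that more than $\rho$ full monomials have the same exponent $e$ in some variable. Apply to that variable the functional of Lemma \ref{kill} for $E=\{0,e\}$. We obtain a sign representation in $n-1$ variables, whose full monomials come only from full monomials of $P$ that were not killed. Hence $f(n)\ge f(n-1)+\rho$.

Otherwise, apply Lemma \ref{ramsey} to the exponent vectors of any $T$ full monomials. Then apply the functional of Lemma \ref{blockkill} to the $b$ variables it selects. In the same way we get $f(n)\ge f(n-b)+\rho b$. In both cases (\ref{full}) follows.

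Now let $P$ be any sign representation over $A^n$. Setting the variables outside $S$ to $0$ leaves a sign representation whose full monomials are the monomials of $P$ of type $S$. Therefore
$$s(A,n)\ge\sum_{S\subseteq[n]}f(|S|)\ge\rho\,2^n\Bigl(\frac n2-n_0\Bigr).$$
Since $\rho$ is arbitrary, this proves the first claim. The second follows because Lemma \ref{glue} gives $s(A,n)\le2^ns([3],n)$.
\hfill$\Box$\medskip

Part 2 of Theorem \ref{main0} follows by restricting to $\{0,1,2,3\}^n$. This completes the proofs of Theorems \ref{main0} and \ref{main1}.

Three gaps remain. First, for $m\ge4$ the exact polynomial factor in Theorem \ref{main0} is open. For $m=4$ and $m=5$ we have placed it between $\omega(n)$ and $O(n^2)$. Second, for $m\ge4$ the base for $[m]$ lies between $\sqrt2$ and $\sqrt3$. By the proof of Theorem \ref{lower1}, showing that it equals $\sqrt2$ would also show that Forster's bound has the right exponent for the Sylvester--Hadamard matrices, which to our knowledge is open. Third, for fixed $n\ge2$ and large $m$, our lower bound is linear in $m$ while the upper bound is $O_n(m^{(n+1)/2})$.

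\end{document}
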